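\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Mis}{\mathfrak M}
\newcommand{\Mt}{\widetilde{\mathcal M}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\title{Convergence of the solutions\\ of the nonlinear discounted Hamilton--Jacobi equation:\\ The exact range of nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
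\maketitle

\begin{abstract}
We consider the equation $H(x,d_xu,\lambda u(x))=c$ on a closed connected manifold. The Hamiltonian is convex and superlinear in $p$ and non-decreasing in $u$, and $c$ is the critical value of $H(\cdot,\cdot,0)$. We suppose that the Lagrangian has a leading term $-a(x,v)f(u)$ at $u=0$, where $f$ is an arbitrary increasing function, and we determine exactly which $f$ force the solutions to converge as $\lambda\to0^+$.

If $a$ is positive on the Mather set, the necessary and sufficient condition is that $f(\lambda s)/f(-\lambda)$ have a finite limit for every $s>0$. If $a$ only has positive integral against each Mather measure, this limit must in addition depend on $s$. Boundedness of the same ratio is necessary and sufficient for an asymptotic formula in terms of Mather measures. As a by-product, the linear vanishing discount limit fails to exist for a smooth quasiconvex Hamiltonian on the circle. We also prove convergence results without monotonicity and without non-degeneracy.
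\end{abstract}

\noindent\textbf{\textit{Key words and phrases---}} Discounted Hamilton--Jacobi equations, weak KAM theory, Mather measures, regular variation.

\noindent 2020 \emph{Mathematics Subject Classification.} 35B40, 35F21, 37J51, 49L25, 26A12.

\section{Introduction}

Throughout the paper, $M$ is a closed connected Riemannian manifold of positive dimension, and $H:T^*M\times\R\to\R$ is a continuous Hamiltonian, convex and superlinear in the momentum. We write $c$ for the critical value of $H^0=H(\cdot,\cdot,0)$ and consider, for $\lambda>0$, the continuous viscosity solutions of
\begin{equation}\label{HJl}\tag{HJ$_\lambda$}
H(x,d_xu,\lambda u(x))=c\quad\text{in }M.
\end{equation}
As $\lambda\to0^+$, each accumulation point of these solutions solves the critical equation
\begin{equation}\label{HJ0}\tag{HJ$_0$}
H^0(x,d_xu)=c\quad\text{in }M.
\end{equation}
This equation has many solutions, and the question is whether a single one is selected.

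For $H=u+G(x,p)$, the approximation goes back to Lions, Papanicolaou and Varadhan \cite{LPV}. Its convergence was proved by Davini, Fathi, Iturriaga and Zavidovique \cite{DFIZ}, and Ziliotto \cite{Zil} showed that it can fail without convexity. Nonlinear dependence on $u$ was studied in \cite{GMT,CCIZ,WYZ}, and degenerate discounts in \cite{Zav}.

Our starting point is the theorem of Chen, Fathi, Zavidovique and Zhang \cite[Theorems 1.2 and 1.4]{CFZZ}. It gives convergence when the Lagrangian $L$ is non-increasing in $u$ and differentiable at $u=0$, and $\partial_uL(\cdot,\cdot,0)$ has negative integral against every Mather measure. Davini, Ni, Yan and Zavidovique \cite{DNYZ} removed the monotonicity for bounded families of solutions. Ni, Yan and Zavidovique \cite{NYZ} treated certain linear discounts for which the integrals take both signs.

The work closest to ours is that of Ni and Zavidovique \cite{NZ}. For Hamiltonians strictly increasing in $u$, they replace the derivative at $u=0$ by a leading term of the form $\sgn(u)|u|^q$ with $q>0$. They also announce, without proof, that convergence can fail for $\sgn(u)e^{-1/|u|}$.

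Here we allow an arbitrary increasing leading term, and we find exactly which ones imply convergence. The answer includes functions that are not comparable to any power. It excludes some bi-Lipschitz functions, and it is not symmetric in the sign of $u$.

\subsection{Setting}

Let $L:TM\times\R\to\R$ be the continuous Lagrangian of $H$, so that $H(x,p,u)=\max_v\,[p(v)-L(x,v,u)]$. We use the following conditions from \cite{CFZZ}.
\begin{itemize}
\item[\bf(L0)] $L$ is non-increasing in $u$.
\item[\bf(L1)] $L$ is convex in $v$.
\item[\bf(L2)] $L$ is superlinear in $v$, uniformly for $x\in M$ and $u$ in bounded sets.
\end{itemize}
We put $L^0=L(\cdot,\cdot,0)$ and
\[\Delta(x,v,r)=L(x,v,0)-L(x,v,r).\]
We denote by $\Mis$ the set of Mather measures of $L^0$, by $\Mt\subset TM$ its Mather set, and by $h$ its Peierls barrier; see Section \ref{sec:prelim}. For $\mu\in\Mis$, we write $Y_\mu\subset M$ for the projection of $\supp\mu$. Functions on $M$ are also regarded as functions on $TM$. Solutions and subsolutions of \eqref{HJ0} are called \emph{critical}.

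A \emph{gauge} is a continuous, strictly increasing function $f:\R\to\R$ with $f(0)=0$. We replace differentiability at $u=0$ by the following condition.
\begin{itemize}
\item[\bf(L3$_f$)] There is $a\in C(TM)$ such that $\Delta(x,v,r)/f(r)\to a(x,v)$ as $r\to0$, uniformly on compact subsets of $TM$.
\end{itemize}
Under {\bf(L0)} we have $a\ge0$. We consider two forms of non-degeneracy.
\begin{itemize}
\item[\bf(L4)] $\int a\dd\mu>0$ for every $\mu\in\Mis$.
\item[\bf(L4$^+$)] $a>0$ on $\Mt$.
\end{itemize}
For $f(r)=r$, conditions {\bf(L3$_f$)} and {\bf(L4)} are conditions (L3) and (L4) of \cite{CFZZ}. The model equation
\begin{equation}\label{model}
f(\lambda u)+G(x,d_xu)=c(G)\quad\text{in }M
\end{equation}
satisfies all the conditions above with $a\equiv1$, and it has a unique solution. Here and below, $G:T^*M\to\R$ is continuous, convex and superlinear in $p$, with critical value $c(G)$.

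The results depend on the gauge through the ratios
\[Q_\lambda(s)=\frac{f(\lambda s)}{|f(-\lambda)|},\qquad \overline Q(s)=\limsup_{\lambda\to0^+}Q_\lambda(s),\qquad \underline Q(s)=\liminf_{\lambda\to0^+}Q_\lambda(s)\qquad(s>0).\]
Each of the following conditions is stronger than the one before.
\begin{itemize}
\item[\bf(F1)] $\overline Q(s)<+\infty$ for every $s>0$.
\item[\bf(F2)] $Q(s)=\lim_{\lambda\to0^+}Q_\lambda(s)$ exists and is finite for every $s>0$.
\item[\bf(F3)] Condition {\bf(F2)} holds and $Q$ is not constant.
\end{itemize}
Under {\bf(F2)} one has $Q(s)=\kappa s^\rho$ for some $\kappa,\rho\in[0,+\infty[$; see Lemma \ref{lem:gauge}. We take $\rho=0$ if $\kappa=0$. With the convention $0^0=1$, we set
\[\phi(s)=\kappa s^\rho\ \text{ for }s>0,\qquad \phi(s)=-|s|^\rho\ \text{ for }s\le0.\]
A critical subsolution $w$ is \emph{admissible} if, for every $\mu\in\Mis$,
\begin{equation}\label{adm}
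\min_{Y_\mu}w\le0\qquad\text{and}\qquad\int a\,\phi(w)\dd\mu\le0.
\end{equation}
When $\kappa>0$ and {\bf(L4)} holds, the second inequality implies the first. When $\kappa=0$, the second inequality is automatic.

We say that \emph{the solutions converge} if there is $u_0\in C(M)$ such that the supremum of $\|u-u_0\|_\infty$ over all solutions $u$ of \eqref{HJl} tends to $0$ as $\lambda\to0^+$.

\subsection{Main results}

\subsubsection{The gauges for which the solutions converge}

\begin{thm}\label{thm:conv}
Assume {\bf(L0)}--{\bf(L2)} and {\bf(L3$_f$)}. Assume also either {\bf(F3)} and {\bf(L4)}, or {\bf(F2)} and {\bf(L4$^+$)}. Then \eqref{HJl} has solutions for every $\lambda>0$, and the solutions converge. Their limit $u_0$ is a critical solution, and it is the largest admissible subsolution. Moreover,
\begin{equation}\label{formula}
u_0(x)=\inf_{\mu\in\Mis}k_\mu(x),
\end{equation}
where $k_\mu(x)$ is the largest $k\in\R$ for which $k-h(\cdot,x)$ satisfies \eqref{adm} for the measure $\mu$.
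\end{thm}

The gauge $f(r)=r$ gives the theorem of \cite{CFZZ}, and $f(r)=\sgn(r)|r|^q$ gives that of \cite{NZ}. The next result shows that the conditions on $f$ cannot be weakened, on any manifold.

\begin{thm}\label{thm:sharp}
Fix the manifold $M$ and a gauge $f$.
\begin{enumerate}
\item The solutions converge for every $L$ satisfying {\bf(L0)}--{\bf(L2)}, {\bf(L3$_f$)} and {\bf(L4)} if and only if $f$ satisfies {\bf(F3)}.
\item The following are equivalent:
\begin{enumerate}
\item $f$ satisfies {\bf(F2)};
\item the solutions converge for every $L$ satisfying {\bf(L0)}--{\bf(L2)}, {\bf(L3$_f$)} and {\bf(L4$^+$)};
\item the solutions of \eqref{model} converge for every $G$.
\end{enumerate}
\end{enumerate}
\end{thm}

Mather measures can describe the solutions even when there is no limit. Define
\[U_\lambda(x)=\max\Big\{k\in\R\ \Big|\ \int L\big(y,v,\lambda(k-h(y,x))\big)\dd\mu(y,v)\ge-c\ \text{ for all }\mu\in\Mis\Big\}.\]

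\begin{thm}\label{thm:asym}
Assume {\bf(L0)}--{\bf(L2)}, {\bf(L3$_f$)}, {\bf(L4$^+$)} and {\bf(F1)}. Then
\begin{equation}\label{asym}
\sup\big\{\|u-U_\lambda\|_\infty\ \big|\ u\text{ solves \eqref{HJl}}\big\}\longrightarrow0\quad\text{as }\lambda\to0^+.
\end{equation}
In particular, the solutions converge if and only if $U_\lambda$ converges uniformly. Conversely, if $f$ violates {\bf(F1)}, then on every $M$ there is a $G$ such that \eqref{asym} fails for equation \eqref{model}.
\end{thm}

Some of our counterexamples are smooth.

\begin{cor}\label{cor:smooth}
Let $M$ be the circle.
\begin{enumerate}
\item There are a $C^\infty$ gauge $f$ and a $C^\infty$ Tonelli Hamiltonian $G$ for which the solutions of \eqref{model} do not converge.
\item There is a coercive $C^\infty$ Hamiltonian $\mathfrak H(x,p)$, quasiconvex in $p$ and with critical value $0$, such that the solutions of $\lambda u+\mathfrak H(x,u')=0$ do not converge.
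\end{enumerate}
\end{cor}

\begin{rems}
The formulas for $f$ below are meant near $r=0$.
\begin{enumerate}
\item Condition {\bf(F3)} holds for $\sgn(r)|r|^\rho\,|\log|r||^\beta$ with $\rho>0$ and $\beta\in\R$. It also holds when $f$ has positive finite one-sided derivatives at $0$. In these cases $k_\mu(x)$ is the unique root $k$ of $\int a\,\phi(k-h(\cdot,x))\dd\mu=0$.
\item The gauge $\sgn(r)/|\log|r||$ satisfies {\bf(F2)} with $\kappa=1$ and $\rho=0$. Here $k_\mu(x)$ is a median of $h(\cdot,x)$ for the measure $a\mu$, whereas the linear discount gives the mean.
\item The gauge equal to $r^3$ for $r\ge0$ and to $r$ for $r\le0$ satisfies {\bf(F2)} with $\kappa=0$. Here $k_\mu(x)=\max_{Y_\mu}h(\cdot,x)$. The gauge equal to $r$ for $r\ge0$ and to $r^3$ for $r\le0$ violates {\bf(F1)}, so convergence can fail for it.
\item The bi-Lipschitz gauge $r(2+\sin\log|r|)$ satisfies {\bf(F1)} but not {\bf(F2)}.
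\item Theorem \ref{thm:sharp} classifies gauges, with $G$ ranging over continuous Hamiltonians. The criterion for an individual Lagrangian is Theorem \ref{thm:asym}, and we have none outside its hypotheses.
\end{enumerate}
\end{rems}

\subsubsection{Results without monotonicity or non-degeneracy}

We now take $f(r)=r$, so that $a=-\partial_uL(\cdot,\cdot,0)$, and we drop {\bf(L0)} and {\bf(L4)}. Let $\mathcal D$ be the union of the sets $Y_\mu$, over the extreme points $\mu$ of $\Mis$ such that $\int a\dd\mu\le0$.

\begin{thm}\label{thm:D}
Assume {\bf(L1)}, {\bf(L2)} and {\bf(L3$_f$)} with $f(r)=r$. An equibounded family $(u_\lambda)$ of solutions of \eqref{HJl} converges uniformly as $\lambda\to0^+$ if and only if it converges at each point of $\mathcal D$.
\end{thm}

Condition {\bf(L4)} means that $\mathcal D$ is empty, which is the case treated in \cite{CFZZ,DNYZ}. For linear equations, one non-degenerate Mather measure can be enough to make the largest solution converge.

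\begin{thm}\label{thm:max}
Let $\alpha,V\in C(M)$, and suppose that $\int\alpha\dd\mu>0$ for at least one Mather measure $\mu$ of $G$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\alpha\ge0$ and $V=0$;
\item[(b)] some subsolution $w$ of $G(x,d_xw)=c(G)$ satisfies $\int(\alpha w+V)\dd\mu<0$ for all Mather measures $\mu$ of $G$.
\end{enumerate}
Then, for small $\lambda>0$, the equation
\begin{equation}\label{linear}
\lambda\big(\alpha(x)u+V(x)\big)+G(x,d_xu)=c(G)\quad\text{in }M
\end{equation}
has a largest solution, and this solution converges uniformly as $\lambda\to0^+$.
\end{thm}

Case (a) applies to the counterexample in the last section of \cite{CFZZ}: its largest solution does converge. Case (b) holds whenever $V$ is a large negative constant. It should be compared with \cite[Theorem 1.1]{NYZ}. That theorem assumes a splitting of the Aubry set with sign conditions on $\alpha$, and a Mather quotient of zero length. Neither is needed here, but (b) is stronger than the hypothesis on strict subsolutions made in \cite{NYZ}.

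\subsection{Organization of the paper}

Section \ref{sec:prelim} gathers the facts we need from weak KAM theory. Section \ref{sec:key} contains the main tool, which produces an extremal Mather measure on the set where a critical subsolution touches a limit of solutions. Looking for a Mather measure where a difference is largest is an idea of \cite[Lemma 4.1]{CFZZ}; see also \cite{JMT,NZ}. Extremal measures are also studied in \cite{NYZ}. Instead of calibrated curves, our proof uses perturbed test functions in the spirit of \cite{Evans}, built by a separation argument of the kind used in \cite{IMT}.

Section \ref{sec:bounds} bounds the solutions, and Section \ref{sec:conv} proves the positive statements of Theorems \ref{thm:conv}--\ref{thm:asym}. Section \ref{sec:ext} proves Theorems \ref{thm:D} and \ref{thm:max}. The counterexamples are in Section \ref{sec:counter}.

\section{Preliminaries from weak KAM theory}\label{sec:prelim}

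A probability measure $\mu$ on $TM$ is \emph{closed} if $\int\|v\|_x\dd\mu<+\infty$ and $\int d_x\xi(v)\dd\mu=0$ for all $\xi\in C^1(M)$. The following facts are standard; see \cite{FS,DFIZ} and \cite[Section 2]{CFZZ}.

\begin{prop}\label{prop:wkam}
Let $\mathfrak L:TM\to\R$ be continuous, convex and superlinear in $v$, and let $\mathfrak H$ be its Hamiltonian.
\begin{enumerate}
\item The critical value $c(\mathfrak H)$ is the only $b\in\R$ for which $\mathfrak H(x,d_xu)=b$ has a solution. It is also the smallest $b$ for which this equation has a subsolution.
\item The subsolutions of $\mathfrak H(x,d_xu)=b$ are the Lipschitz functions with $\mathfrak H(x,d_xu)\le b$ almost everywhere. They form a convex equi-Lipschitz family, stable under real-valued infima. For each subsolution $w$ and each $\delta>0$, there is $w_\delta\in C^\infty(M)$ with $\|w_\delta-w\|_\infty\le\delta$ and $\mathfrak H(x,d_xw_\delta)\le b+\delta$.
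\item The minimum of $\int\mathfrak L\dd\mu$ over closed measures is $-c(\mathfrak H)$. The minimizers, called Mather measures, form a compact convex set. The Mather set, which is the closure of the union of their supports, is compact.
\item The Peierls barrier $h:M\times M\to\R$ is Lipschitz. Every subsolution $w$ of $\mathfrak H(x,d_xu)=c(\mathfrak H)$ satisfies $w(x)-w(y)\le h(y,x)$. Each $h(y,\cdot)$ solves this equation, and $h(y,y)=0$ when $y$ is in the projected Mather set.
\end{enumerate}
\end{prop}

Let $S(y,x)$ be the supremum of $w(x)-w(y)$ over all critical subsolutions $w$. By (2), $S$ is Lipschitz, and $-S(\cdot,x)$ is a critical subsolution vanishing at $x$. By (4),
\begin{equation}\label{Sh}
S(y,x)=h(y,x)\quad\text{whenever }y\in Y_\mu\text{ for some }\mu\in\Mis.
\end{equation}

A subsolution $u$ of \eqref{HJl} is a subsolution at level $c$ for the Hamiltonian $(x,p)\mapsto H(x,p,\lambda u(x))$. Applying (1) and (3) to this Hamiltonian gives
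\begin{equation}\label{constraint}
\int\Delta(x,v,\lambda u(x))\dd\mu\le0\quad\text{for all }\mu\in\Mis.
\end{equation}

Under {\bf(L0)}, a non-positive critical solution is a subsolution of \eqref{HJl}, and a non-negative one is a supersolution. By Perron's method \cite{Ishii}, equation \eqref{HJl} then has solutions, and every subsolution lies below a solution.

We call $\mu\in\Mis$ \emph{extremal} if it is an extreme point of $\Mis$.

\begin{lem}\label{lem:connected}
If $\mu\in\Mis$ is extremal, then $Y_\mu$ is connected.
\end{lem}
\begin{proof}
Suppose that $Y_\mu$ is the disjoint union of two non-empty compact sets $Y_1$ and $Y_2$. Let $\mu_i$ be the normalized restriction of $\mu$ to the part of $TM$ over $Y_i$. Take a smooth function $\chi$ equal to $1$ near $Y_i$ and to $0$ near the other set. Testing $\mu$ on the functions $\chi\xi$ shows that $\mu_i$ is closed.

Thus $\int(L^0+c)\dd\mu_i\ge0$ for $i=1,2$. A combination of these two numbers with positive weights vanishes, so both vanish. Hence $\mu_1,\mu_2\in\Mis$, and $\mu$ is not extremal.
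\end{proof}

\section{A key lemma}\label{sec:key}

In this section we assume only {\bf(L1)} and {\bf(L2)}. Put
\[\ell=1+\sup\{\|p\|_x\mid H^0(x,p)\le c+1\}.\]
We first construct the test functions.

\begin{lem}\label{lem:test}
Let $K\supset\Mt$ be a compact subset of $TM$, and let $\psi\in C(K)$ satisfy $\int\psi\dd\mu<0$ for all $\mu\in\Mis$. Let $w$ be a critical subsolution. Then there are $\delta>0$ and functions $\xi_\sigma\in C^1(M)$, defined for small $\sigma>0$, such that $\xi_\sigma\to w$ uniformly as $\sigma\to0$, $\|d\xi_\sigma\|\le\ell$, and
\[d_x\xi_\sigma(v)\le L^0(x,v)+c-\sigma\big(\psi(x,v)+\delta\big)\quad\text{on }K.\]
\end{lem}
\begin{proof}
Since $\Mis$ is compact, we can choose $\delta>0$ with $\int(\psi+2\delta)\dd\mu<0$ for all $\mu\in\Mis$. We claim that, for some $t>0$, the function
\[\Lambda=L^0+c-t(\psi+2\delta)\]
has positive integral against every closed measure supported in $K$. If not, there are closed measures $\mu_j$ on $K$ with
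\[0\le\int(L^0+c)\dd\mu_j\le\frac1j\int(\psi+2\delta)\dd\mu_j.\]
A weak limit $\mu$ of these measures belongs to $\Mis$ and satisfies $\int(\psi+2\delta)\dd\mu\ge0$, which is impossible.

Next, there is $\xi\in C^1(M)$ with $d\xi<\Lambda$ on $K$. Otherwise the affine subspace $\{\Lambda-d\xi\mid\xi\in C^1(M)\}$ of $C(K)$ misses the open cone of positive functions. The Hahn--Banach theorem then gives a probability measure $\mu$ on $K$ with $\int(\Lambda-d\xi)\dd\mu\le0$ for all $\xi$. Such a measure is closed and has $\int\Lambda\dd\mu\le0$, contrary to the claim.

Finally, take $w_\sigma\in C^\infty(M)$ with $\|w_\sigma-w\|_\infty\le\sigma\delta$ and $H^0(x,d_xw_\sigma)\le c+\sigma\delta$. By Fenchel's inequality, $dw_\sigma\le L^0+c+\sigma\delta$ on $TM$. For small $\sigma$, the function
\[\xi_\sigma=\frac\sigma t\,\xi+\Big(1-\frac\sigma t\Big)w_\sigma\]
has all the required properties.
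\end{proof}

\begin{lem}\label{lem:key}
Let $\lambda_n\to0^+$, and let $u_n$ be solutions of {\rm(HJ$_{\lambda_n}$)} converging uniformly to $u$. Let $\sigma_n\to0^+$, and suppose that the functions
\[F_n(x,v)=\Delta(x,v,\lambda_nu_n(x))/\sigma_n\]
are uniformly bounded from above on each compact subset of $TM$. Put
\[F^*(z)=\limsup_{n\to\infty,\ z'\to z}F_n(z').\]
Then, for every critical subsolution $w$, there is an extremal $\mu\in\Mis$ such that
\[w-u=\max_M(w-u)\ \text{ on }Y_\mu\qquad\text{and}\qquad\int F^*\dd\mu\ge0.\]
\end{lem}
\begin{proof}
By {\bf(L2)}, there is a compact set $K\supset\Mt$ such that $L(x,v,r)+c>\ell\|v\|_x$ whenever $(x,v)\notin K$ and $|r|\le1$. Let $K'$ be the compact set of those $(x,v)\in K$ for which $x$ is a maximum point of $w-u$. Define $\Psi=F^*$ on $K'$ and $\Psi=-\infty$ on $K\setminus K'$. This function is upper semicontinuous and bounded from above. It is therefore the limit of a non-increasing sequence of functions $\psi_j\in C(K)$.

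Suppose that, for some $j$, we have $\int\psi_j\dd\mu<0$ for all $\mu\in\Mis$. Apply Lemma \ref{lem:test} to $\psi_j$ and $w$, and let $x_n$ be a minimum point of $u_n-\xi_{\sigma_n}$. Since $u_n$ is a supersolution, there is $v_n\in T_{x_n}M$ such that, with $z_n=(x_n,v_n)$,
\[d_{x_n}\xi_{\sigma_n}(v_n)\ge L(x_n,v_n,\lambda_nu_n(x_n))+c=L^0(z_n)+c-\sigma_nF_n(z_n).\]
For large $n$, the bound $\|d\xi_{\sigma_n}\|\le\ell$ forces $z_n\in K$. Lemma \ref{lem:test} then gives $F_n(z_n)\ge\psi_j(z_n)+\delta$.

Since $u_n-\xi_{\sigma_n}\to u-w$ uniformly, any accumulation point $z$ of $(z_n)$ lies in $K'$. We obtain $\Psi(z)=F^*(z)\ge\psi_j(z)+\delta$, which contradicts $\Psi\le\psi_j$.

The compact sets $\{\mu\in\Mis\mid\int\psi_j\dd\mu\ge0\}$ are thus non-empty, and they decrease with $j$. By monotone convergence, a measure in their intersection satisfies $\int\Psi\dd\mu\ge0$. The map $\mu\mapsto\int\Psi\dd\mu$ is affine and upper semicontinuous, so its maximizers form a non-empty closed face of $\Mis$. By the Krein--Milman theorem, this face contains an extremal $\mu$. Since $\int\Psi\dd\mu\ge0$, the measure $\mu$ is supported in $K'$, where $\Psi=F^*$.
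\end{proof}

\section{Bounds on the discounted solutions}\label{sec:bounds}

Assume {\bf(L0)}--{\bf(L2)}, {\bf(L3$_f$)} and {\bf(L4)}. For $\mu\in\Mis$ and small $r\ne0$, the integral $\int\Delta(\cdot,\cdot,r)\dd\mu$ is non-zero and has the sign of $r$. By {\bf(L0)}, for $\zeta\in C(M)$ we deduce
\begin{equation}\label{sign}
\int\Delta(x,v,\zeta(x))\dd\mu>0\ \text{ if }\zeta>0,\qquad \int\Delta(x,v,\zeta(x))\dd\mu<0\ \text{ if }\zeta<0.
\end{equation}

\begin{lem}\label{lem:bounds}
There is $R_0>0$ such that the solutions of \eqref{HJl}, for $0<\lambda\le1/R_0$, are equi-Lipschitz and bounded by $R_0$.
\end{lem}
\begin{proof}
Let $u$ be a solution. By \eqref{constraint} and \eqref{sign}, $\min u\le0$. Suppose that $u<0$ everywhere. The Lagrangian $L(x,v,\lambda u(x))$ has critical value $c$. If $\nu$ is one of its Mather measures, then
\[-c=\int L(x,v,\lambda u(x))\dd\nu\ge\int L^0\dd\nu\ge-c.\]
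So $\nu\in\Mis$ and $\int\Delta(x,v,\lambda u(x))\dd\nu=0$, contrary to \eqref{sign}. Hence $u$ vanishes somewhere.

Put $\ell_1=\sup\{\|p\|_x\mid H(x,p,-1)\le c\}$ and $R_0=\ell_1\operatorname{diam}M+1$. If $\lambda R_0\le1$, then $\|d_xu\|_x\le\ell_1$ almost everywhere on $\{u>-R_0\}$. So $\max(u,-R_0)$ is $\ell_1$-Lipschitz. It vanishes somewhere, hence it is bounded by $R_0-1$ and coincides with $u$.
\end{proof}

By the Ascoli--Arzel\`a theorem and the stability of viscosity solutions, every sequence of solutions with $\lambda_n\to0$ has a subsequence converging uniformly to a critical solution.

\section{Proof of the convergence results}\label{sec:conv}

\subsection{The structure of the gauges}

The following lemma is a form of Karamata's characterization of regular variation; see \cite{BGT}.

\begin{lem}\label{lem:gauge}
A gauge satisfies {\bf(F2)} if and only if it satisfies {\bf(F1)} and
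\begin{equation}\label{interlace}
\overline Q(s)\le\underline Q(s')\quad\text{whenever }0<s<s'.
\end{equation}
In that case $Q(s)=\kappa s^\rho$ with $\kappa,\rho\in[0,+\infty[$. If $\kappa>0$, then $f(\lambda s)/|f(-\lambda)|\to\phi(s)$ for every $s\neq0$.
\end{lem}
\begin{proof}
Each $Q_\lambda$ is increasing, so {\bf(F2)} implies {\bf(F1)} and \eqref{interlace}. Conversely, under these two conditions $\underline Q=\overline Q$ at each continuity point of $\overline Q$, hence outside a countable set. If $\overline Q\equiv0$, we are done.

Otherwise, choose $s_0$ such that $Q_\lambda(s_0)$ has a positive limit. Then
\[P_\lambda(s):=\frac{f(\lambda s)}{f(\lambda)}=\frac{Q_{\lambda/s_0}(ss_0)}{Q_{\lambda/s_0}(s_0)}\]
has a finite limit for all $s>0$ outside a countable set $N$. Every $s>0$ is a product $s_1s_2$ with $s_1,s_2\notin N$, and $P_\lambda(s_1s_2)=P_{\lambda s_2}(s_1)P_\lambda(s_2)$. So the limit exists for every $s>0$. It is multiplicative, non-decreasing and equal to $1$ at $s=1$. Hence it is $s^\rho$ for some $\rho\ge0$. It follows that
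\[Q_\lambda(s)=P_{\lambda s_0}(s/s_0)\,Q_\lambda(s_0)\to\kappa s^\rho\ \text{ with }\kappa>0,\qquad \frac{|f(-\lambda s)|}{|f(-\lambda)|}=\frac{Q_\lambda(s)}{Q_{\lambda s}(1)}\to s^\rho.\qedhere\]
\end{proof}

\subsection{Gauges satisfying (F1)}\label{sub:F1}

In this subsection we assume {\bf(L0)}--{\bf(L2)}, {\bf(L3$_f$)}, {\bf(L4$^+$)} and {\bf(F1)}. Let $u_n$ be solutions of {\rm(HJ$_{\lambda_n}$)}, with $\lambda_n\to0$ and $u_n\to u$ uniformly. Fix $R\ge R_0+1$, and put
\[\sigma_n=f(\lambda_nR),\qquad f_n(s)=f(\lambda_ns)/\sigma_n\quad(|s|\le R).\]
By Helly's selection theorem, after passing to a subsequence, $f_n$ converges pointwise to a non-decreasing function $g:[-R,R]\to[-\infty,1]$. For $s>0$ we have $|f_n(-s)|=1/Q_{\lambda_ns}(R/s)$. Condition {\bf(F1)} therefore gives
\begin{equation}\label{gsign}
g<0\ \text{ on }[-R,0[,\qquad g\ge0\ \text{ on }[0,R].
\end{equation}
Conditions {\bf(L3$_f$)} and {\bf(L0)} allow us to write
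\begin{equation}\label{An}
\Delta(x,v,\lambda_ns)=\sigma_nA_n(x,v,s)f_n(s),
\end{equation}
where $A_n\ge0$, and $A_n\to a$ uniformly for $|s|\le R$ and $(x,v)$ in compact sets.

We call a critical subsolution $w$ \emph{$g$-admissible} if $\|w\|_\infty\le R-1$ and, for all $\mu\in\Mis$ and $0<\eps<1$,
\[\min_{Y_\mu}w\le0\qquad\text{and}\qquad\int a\,g(w-\eps)\dd\mu\le0.\]
The integral may equal $-\infty$.

\begin{lem}\label{lem:limit}
Let $w_n\in C(M)$ converge uniformly to a critical subsolution $w$ with $\|w\|_\infty\le R-1$. Suppose that $\int\Delta(x,v,\lambda_nw_n(x))\dd\mu\le0$ for all $n$ and all $\mu\in\Mis$. Then $w$ is $g$-admissible. In particular, $u$ is $g$-admissible.
\end{lem}
\begin{proof}
Fix $\mu\in\Mis$ and $0<\eps<1$, and put $b=\min_{Y_\mu}w$. For large $n$ we have $w_n\ge w-\eps/2$. By {\bf(L0)} and \eqref{An},
\begin{equation}\label{Anineq}
\int A_n(x,v,w(x)-\eps/2)\,f_n(w(x)-\eps/2)\dd\mu\le0.
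\end{equation}
By {\bf(L4$^+$)}, $A_n>0$ on $\Mt$ for large $n$. Hence $b\le\eps/2$, and since $\eps$ is arbitrary, $b\le0$.

Suppose that $g(b-\eps/2)$ is finite. Then the integrands in \eqref{Anineq} are uniformly bounded on $\supp\mu$. Dominated convergence gives $\int a\,g(w-\eps/2)\dd\mu\le0$, and the same inequality follows for $w-\eps$.

Suppose that $g(b-\eps/2)=-\infty$. Then $g(w-\eps)=-\infty$ on the set $\{w<b+\eps/2\}$, which has positive measure. So $\int a\,g(w-\eps)\dd\mu=-\infty$.

The last assertion follows from \eqref{constraint}.
\end{proof}

\begin{lem}\label{lem:compare}
Every $g$-admissible subsolution $w$ satisfies $w\le u$.
\end{lem}
\begin{proof}
Suppose that $m=\max(w-u)>0$, and put $\eps=\min(m,1)/4$. By \eqref{An} and the bound $f_n\le1$, the functions $F_n$ of Lemma \ref{lem:key} are uniformly bounded from above on compact sets. Since $a>0$ on $\Mt$ and each $f_n$ is increasing, we have $F^*\le a\,g(u+\eps)$ on $\Mt$.

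Lemma \ref{lem:key} gives an extremal $\mu\in\Mis$ with $w=u+m$ on $Y_\mu$ and $\int a\,g(u+\eps)\dd\mu\ge0$. On $Y_\mu$ we have $u+\eps\le w-3\eps$. Therefore
\[0\le\int a\,g(w-3\eps)\dd\mu\le\int a\,g(w-\eps)\dd\mu\le0.\]
Both integrals vanish, and $g(w-3\eps)=g(w-\eps)$ holds $\mu$-almost everywhere.

By \eqref{gsign}, the vanishing of the first integral forces $\max_{Y_\mu}w\ge3\eps$. We also have $\min_{Y_\mu}w\le0$, and $Y_\mu$ is connected by Lemma \ref{lem:connected}. So $w$ takes the value $2\eps$ on $Y_\mu$, and the open set $\{\eps<w<3\eps\}$ has positive measure. On this set $g(w-3\eps)<0\le g(w-\eps)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{asym}]
By {\bf(L0)} and \eqref{sign}, $U_\lambda$ is well defined and $\|U_\lambda\|_\infty\le\|h\|_\infty$. If \eqref{asym} fails, there are solutions $u_n\to u$ as above and points $x_n\to x$ such that $U_{\lambda_n}(x_n)\to k\ne u(x)$. Choose $R$ also larger than $\|h\|_\infty+\|S\|_\infty+1$.

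Since $u$ is a critical subsolution,
\[u_n\ge u(x_n)-\|u_n-u\|_\infty-h(\cdot,x_n).\]
By \eqref{constraint} and {\bf(L0)}, it follows that $U_{\lambda_n}(x_n)\ge u(x_n)-\|u_n-u\|_\infty$. Hence $k\ge u(x)$.

By \eqref{Sh}, the functions $w_n=U_{\lambda_n}(x_n)-S(\cdot,x_n)$ satisfy the hypotheses of Lemma \ref{lem:limit}, with limit $w=k-S(\cdot,x)$. Lemma \ref{lem:compare} gives $k=w(x)\le u(x)$. Thus $k=u(x)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

Existence of solutions was noted in Section \ref{sec:prelim}. Let $u_n$ be solutions of {\rm(HJ$_{\lambda_n}$)}, with $\lambda_n\to0$ and $u_n\to u$ uniformly. By Lemma \ref{lem:bounds}, convergence follows once we show that $u$ is the largest admissible subsolution.

\medskip\noindent\textbf{The case of (F3) and (L4).}
Here $\kappa>0$ and $\rho>0$, so $\phi$ is continuous and strictly increasing. Take $\sigma_n=|f(-\lambda_n)|$. By Lemma \ref{lem:gauge}, the increasing functions $s\mapsto f(\lambda_ns)/\sigma_n$ converge pointwise to $\phi$. As $\phi$ is continuous, the convergence is locally uniform. Hence the functions $F_n$ of Lemma \ref{lem:key} converge locally uniformly to $a\,\phi(u)$. By \eqref{constraint}, $u$ is admissible.

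Let $w$ be admissible, and suppose that $m=\max(w-u)>0$. For the measure $\mu$ given by Lemma \ref{lem:key}, the inequality $a\ge0$ and condition {\bf(L4)} yield
\[0\le\int a\,\phi(u)\dd\mu<\int a\,\phi(u+m)\dd\mu=\int a\,\phi(w)\dd\mu\le0.\]
This is impossible, so $w\le u$.

\medskip\noindent\textbf{The case of (F2) and (L4$^+$).}
We use Section \ref{sub:F1}. If $\kappa>0$, Lemma \ref{lem:gauge} gives $g=\phi/\phi(R)$ away from $0$. Then $g(s-\eps)$ increases to $\phi(s)/\phi(R)$ as $\eps$ decreases to $0$, for every $|s|\le R-1$. If $\kappa=0$, then $g=-\infty$ on $[-R,0[$, and $g$-admissibility reduces to the inequalities $\min_{Y_\mu}w\le0$.

In both cases, a critical subsolution with $\|w\|_\infty\le R-1$ is $g$-admissible if and only if it is admissible. Since $R$ can be taken arbitrarily large, Lemmas \ref{lem:limit} and \ref{lem:compare} show that $u$ is the largest admissible subsolution.

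\medskip\noindent\textbf{The formula.}
The function $\phi$ is non-decreasing and left-continuous. So the numbers $k$ for which $k-h(\cdot,x)$ satisfies \eqref{adm} form a closed half-line $]-\infty,k_\mu(x)]$. Since $u_0(x)-h(\cdot,x)\le u_0$, we have $u_0(x)\le k_\mu(x)$ for all $\mu$. Conversely, let $k=\inf_\mu k_\mu(x)$. By \eqref{Sh}, the subsolution $k-S(\cdot,x)$ is admissible. Its value at $x$ is $k$, so $k\le u_0(x)$. This proves \eqref{formula}.\qed

\section{Extensions without (L0) and (L4)}\label{sec:ext}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Suppose that the family converges at each point of $\mathcal D$. It is equibounded, hence equi-Lipschitz for $\lambda\le1$. Let $u$ and $w$ be two accumulation points, and put $m=\max(w-u)$. Both are critical solutions. Dividing \eqref{constraint} by $\lambda$ and passing to the limit gives $\int aw\dd\mu\le0$ for all $\mu\in\Mis$.

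Apply Lemma \ref{lem:key} to a sequence converging to $u$, with $\sigma_n=\lambda_n$, so that $F^*=au$. We get an extremal $\mu$ with $w=u+m$ on $Y_\mu$ and $\int au\dd\mu\ge0$. Therefore $m\int a\dd\mu\le0$. If $m>0$, this gives $Y_\mu\subset\mathcal D$, where $w=u$, a contradiction. So $w\le u$, and by symmetry $w=u$. The converse implication is immediate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:max}]
Here $H^0=G$ and $c=c(G)$, and $C$ denotes constants independent of $\lambda$ and $u$. Let $u$ be a subsolution of \eqref{linear}. As for \eqref{constraint},
\begin{equation}\label{linconstraint}
\int(\alpha u+V)\dd\mu\le0\quad\text{for all }\mu\in\Mis.
\end{equation}
Superlinearity gives $\|du\|\le C(1+\lambda\|u\|_\infty)$ almost everywhere. Since $\|u\|_\infty\le|\max u|+\osc u$, we get $\osc u\le C(1+\lambda|\max u|)$ for small $\lambda$. Applying \eqref{linconstraint} to a measure with $\int\alpha\dd\mu>0$ gives $\max u\le C(1+\osc u)$. Hence $\max u\le C$ for small $\lambda$.

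In both cases we shall exhibit subsolutions that are bounded from below independently of $\lambda$. By Perron's method, the supremum $\bar u_\lambda$ of all subsolutions is then the largest solution. The functions $\bar u_\lambda$ are equibounded and equi-Lipschitz, and their accumulation points are critical solutions.

\medskip\noindent\textbf{Case (a).} A non-positive critical solution is a subsolution for every $\lambda$. Let $w$ be an accumulation point of $\bar u_\lambda$, let $\eps>0$, and choose $\lambda$ with $\|\bar u_\lambda-w\|_\infty\le\eps$. For $0<t\le1$, put
\[w_t=t\bar u_\lambda+(1-t)w-\eps.\]
Then $w-2\eps\le w_t\le\bar u_\lambda$. By convexity of $G$ and since $\alpha\ge0$,
\[G(x,d_xw_t)\le c-t\lambda\alpha\bar u_\lambda\le c-t\lambda\alpha w_t\quad\text{almost everywhere.}\]
So $w_t$ is a subsolution for the parameter $t\lambda$, and $\bar u_{t\lambda}\ge w-2\eps$ for all $t\in]0,1]$. Every accumulation point therefore lies above $w$. Since $w$ was an arbitrary accumulation point, there is only one.

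\medskip\noindent\textbf{Case (b).} Let $w$ be any subsolution as in (b). Choose a compact set $K\supset\Mt$ outside which $L^0+c\ge\ell\|v\|_x+1$. Apply Lemma \ref{lem:test} with $\psi=\alpha w+V$ and $\sigma=\lambda$. For small $\lambda$,
\[d_x\xi_\lambda(v)\le L^0(x,v)+c-\lambda(\alpha\xi_\lambda+V)(x)\quad\text{on all of }TM.\]
Thus $\xi_\lambda$ is a subsolution of \eqref{linear}, and every accumulation point of $\bar u_\lambda$ lies above $w$.

Any critical subsolution satisfying \eqref{linconstraint} is a limit of subsolutions as in (b), by taking convex combinations with $w$. So every accumulation point lies above it too. Finally, each accumulation point itself satisfies \eqref{linconstraint}. Hence $\bar u_\lambda$ converges to the largest critical subsolution satisfying \eqref{linconstraint}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{A criterion for non-convergence}

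On the circle $\T=\R/\mathbb Z$, with coordinate $t$, we consider
\[H(t,p,r)=G(t,p)+F(t,r),\qquad G(t,p)=E(t,p-w'(t)),\]
with the following data.
\begin{itemize}
\item The function $w:\T\to[0,1]$ is smooth, and $I_0=\{w=0\}$ and $I_1=\{w=1\}$ are arcs of positive length.
\item The function $E(t,q)$ is continuous, convex and superlinear in $q$, and $E(t,0)=0<E(t,q)$ for $q>0$.
\item The function $F(t,r)$ is continuous and non-decreasing in $r$, and $F(t,0)=0$.
\end{itemize}
Then $w$ solves $G(t,w')=0$, so $c(G)=0$. A critical subsolution $u$ has $u'\le w'$ almost everywhere, so $u-w$ is constant.

We call $q\in L^\infty(\T)$ a \emph{$(\lambda,\theta)$-corrector} if
\[\int_\T q\dd t=0\qquad\text{and}\qquad E(t,q(t))+F\big(t,\lambda(w(t)-\theta)\big)\le0\ \text{ almost everywhere.}\]
We say that the data \emph{oscillate} if there are numbers $0<\theta'<\theta<1$ and positive sequences $\lambda_n,\lambda_n'\to0$ such that:
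\begin{itemize}
\item[(O1)] no $(\lambda_n,\theta)$-corrector exists;
\item[(O2)] there are $(\lambda'_n,\theta')$-correctors $q_n$ with $\|q_n\|_\infty\to0$.
\end{itemize}

\begin{lem}\label{lem:osc}
Suppose that the data oscillate, and let $M$ be any closed connected manifold of positive dimension. There are an embedding $\T\subset M$ and a Hamiltonian $\hat G(x,p)+\hat F(x,r)$ on $M$, satisfying {\bf(L0)}--{\bf(L2)} and $c(\hat G)=0$, with the following properties.
\begin{enumerate}
\item If $F(t,r)=f(r)$, then $\hat F=f$. Otherwise $\hat F=\chi F$, where $\chi$ is a cutoff function equal to $1$ on $\T$.
\item The solutions do not converge.
\item The function $w$ extends to a critical subsolution $\hat w$. Every solution $u$ for $\lambda=\lambda_n$ satisfies $\min_\T(u-w)<-\theta$.
\item Every Mather measure $\mu$ is supported over $\T$. It satisfies $\int E(t,q(t))\dd\mu\ge0$ for all $q\in C(\T)$ with zero mean and small norm.
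\end{enumerate}
If $M=\T$, one can take $\hat G=G$ and $\hat F=F$.
\end{lem}
\begin{proof}
Suppose first that $M=\T$. If a subsolution $u$ for $\lambda_n$ satisfied $u\ge w-\theta$, then $u'-w'$ would be a $(\lambda_n,\theta)$-corrector. This proves (3). The function
\[w_n(t)=w(t)-\theta'-\|q_n\|_\infty+\int_0^tq_n\qquad(0\le t\le1)\]
lies below $w-\theta'$, so it is a subsolution for $\lambda'_n$. Some solution lies above it, and $w_n\to w-\theta'$. If the solutions converged, their limit would be $w-k$ with $k\ge\theta$ and $k\le\theta'$. This proves (2). For (4), integrate Fenchel's inequality for the $C^1$ function $w+\int_0^tq$ against $\mu$.

Suppose now that $\dim M\ge2$. Identify an open subset of $M$ with $\T\times B$, where $B$ is an open ball centered at $0$, and identify $\T$ with $\T\times\{0\}$. Write $x=(t,y)$, and let $p_t$ be the $t$-component of a covector $p$. Choose $\chi,\chi_1\in C_c^\infty(B,[0,1])$ such that $\chi=1$ only at $0$ and $\chi_1=1$ near $\supp\chi$. For a Lipschitz function $\zeta$ on $\T$, let $\hat\zeta=\chi_1(y)\zeta(t)$, extended by $0$. Choose $A$ such that $\|d\hat\zeta\|^2\le A-1$ whenever $|\zeta|\le3$ and $|\zeta'|\le\|w'\|_\infty+1$. Define $\hat F$ as in (1), and
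\[\hat G(x,p)=\max\big\{\chi(y)G(t,p_t)+\chi(y)-1,\ \|p\|_x^2-A\big\},\]
where the first entry is $-1$ outside $\T\times B$. For $\zeta$ within the bounds above,
\begin{equation}\label{transfer}
\hat G(x,d_x\hat\zeta)\le\max\big\{\chi\,G(t,\zeta')+\chi-1,\ -1\big\}\quad\text{almost everywhere.}
\end{equation}
In particular, $\hat w$ is a subsolution of $\hat G=0$. For large $n$ we have $|\hat F(x,\lambda_n'\hat w_n)|\le1$, and \eqref{transfer} shows that $\hat w_n$ is a subsolution for $\lambda_n'$.

Over $\T$ we have $\hat G(x,p)\ge G(t,p_t)$ and $\hat F=F$. Take a subsolution on $M$, approximate it by smooth functions as in Proposition \ref{prop:wkam}(2), restrict these to $\T$, and pass to the limit. This shows that subsolutions on $M$, of the discounted equation or of $\hat G=b$, restrict to subsolutions of the corresponding equation on $\T$. Hence $c(\hat G)=0$, and (2) and (3) follow as before.

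Finally, Fenchel's inequality gives $\int\hat G(x,d_x\hat\zeta)\dd\mu\ge0$ for every $\zeta\in C^1(\T)$. For $\zeta=w$, inequality \eqref{transfer} yields $\int(\chi-1)\dd\mu\ge0$, so $\mu$ is supported over $\T$. Taking $\zeta=w+\int_0^tq$ gives the rest of (4).
\end{proof}

In the constructions below we write
\[P_n=f(\lambda_n(1-\theta)),\quad N_n=|f(-\lambda_n\theta)|,\quad P'_n=f(\lambda'_n(1-\theta')),\quad N'_n=|f(-\lambda'_n\theta')|.\]
If $\theta=1/(1+s)$, then $P_n/N_n=Q_{\lambda_n\theta}(s)$. The same relation holds for the primed quantities.

\subsection{Oscillating ratios}

\begin{prop}\label{prop:A}
Suppose that $\underline Q(s')<\overline Q(s)$ for some $0<s<s'$. Then, for a suitable $w$, the data $E(t,q)=q+q^2$ and $F=f$ oscillate.
\end{prop}
\begin{proof}
Choose $\underline Q(s')<\tau_1<\tau_2<\overline Q(s)$. Choose $w$ so that the lengths $\beta_i$ of the arcs $I_i$ satisfy
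\[\beta_0>\frac{\tau_1}{1+\tau_1},\qquad\beta_1>\frac1{1+\tau_2}.\]
This is possible because the two lower bounds have sum less than $1$. Put $\theta=1/(1+s)$ and $\theta'=1/(1+s')$. Choose the sequences so that $P_n>\tau_2N_n$ and $P'_n<\tau_1N'_n$.

Since $E(t,q)\ge q$, the existence of a $(\lambda_n,\theta)$-corrector would give
\[0\ge\int_\T f(\lambda_n(w-\theta))\dd t\ge\beta_1P_n-(1-\beta_1)N_n>0.\]
This proves (O1).

Choose $\eta>0$ with $(1+\eta)^2\tau_1(1-\beta_0)/\beta_0\le1$. Define a function with zero mean by
\[q_n=-(1+\eta)P_n'\ \text{ outside }I_0,\qquad q_n=(1+\eta)P'_n\,\frac{1-\beta_0}{\beta_0}\ \text{ on }I_0.\]
Let $n$ be large. Outside $I_0$ we have $q_n+q_n^2\le-P'_n$. On $I_0$ we have $q_n+q_n^2\le(1+\eta)q_n\le N'_n$. So $q_n$ is a $(\lambda_n',\theta')$-corrector, which proves (O2).
\end{proof}

\subsection{Unbounded ratios}

In the next example the Mather measures lie over $I_0$. The solutions are nevertheless influenced by curves that go around the circle and spend a long time in $I_0$.

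\begin{prop}\label{prop:B}
Suppose that $\overline Q(s)=+\infty$ for some $s>0$. Then there are oscillating data with $F=f$ for which, in Lemma \ref{lem:osc}, $w=0$ on the projected Mather set.
\end{prop}
\begin{proof}
Take $I_0$ and $I_1$ of length $1/3$, and put $\theta=1/(1+s)$ and $\theta'=\theta/2$. Start from $\eps_1=1/2$. Given $\eps_n$, make the following choices in order.
\begin{itemize}
\item Choose $\lambda_n<1/n$ with $N_n<\eps_nP_n/6$, which is possible since $\overline Q(s)=+\infty$. Put $r_n=P_n/6$.
\item Choose $\lambda'_n<1/n$ with $2P'_n/\theta'\le\min(1,r_1,\dots,r_n)$.
\item Put $\eps_{n+1}=\frac12\min(\eps_n,N'_n)$.
\end{itemize}
Then $r_n\to0$ and $\sum_{j>n}\eps_j\le N'_n$. With $b_+=\max(b,0)$, define
\[\Gamma(q)=\sum_{j\ge1}\eps_j(q-r_j)_++(|q|-1)_+^2,\qquad E(t,q)=w(t)q+\Gamma(q).\]
The function $\Gamma$ is convex, superlinear and non-negative. It vanishes on $[-1,0]$, is positive for $q>0$, and satisfies $\Gamma(q)=o(|q|)$ at $0$.

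Let $q$ be a $(\lambda_n,\theta)$-corrector. Almost everywhere on $I_1$ we have $q\le-P_n$. At almost every point where $q>0$,
\[\Gamma(q)\le N_n<\eps_nP_n/6\le\Gamma(P_n/3),\]
so $q<P_n/3$. Hence $\int q\le-P_n/3+2P_n/9<0$. This contradiction proves (O1).

Define a function with zero mean by $q_n=-P'_n/\theta'$ outside $I_0$ and $q_n=2P'_n/\theta'$ on $I_0$. On $I_0$ we have
\[E(t,q_n)=\Gamma(q_n)\le\sum_{j>n}\eps_j\le N'_n.\]
Outside $I_0$ we have $E(t,q_n)=-wP'_n/\theta'$. This is non-positive, and it is at most $-P'_n$ where $w\ge\theta'$. So $q_n$ is a $(\lambda_n',\theta')$-corrector, which proves (O2).

Finally, let $q\in C(\T)$ have zero mean and be equal to $-1$ outside $I_0$. Then $E(t,\eta q)=-\eta w+o(\eta)$ uniformly as $\eta\to0^+$. Lemma \ref{lem:osc}(4) gives $\int w\dd\mu\le0$ for every Mather measure $\mu$. Since $w\ge0$, it vanishes on the projected Mather set.
\end{proof}

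\subsection{Ratios with a constant limit}

\begin{prop}\label{prop:C}
Suppose that {\bf(F2)} holds with $Q\equiv\kappa$. Then there are oscillating data for which the Hamiltonian of Lemma \ref{lem:osc} satisfies {\bf(L3$_f$)} and {\bf(L4)}.
\end{prop}
\begin{proof}
For $r>0$, let $\omega(r)=2+\sin\log r$. The function $r\omega(r)$ is increasing. Define a continuous non-decreasing function $f_0$ by $f_0(0)=0$ and
\[f_0(r)=\kappa f(r),\qquad f_0(-r)=-f(r\omega(r))\qquad(r>0).\]
The ratio $f_0(-r)/f(-r)$ lies between $Q_r(1)$ and $Q_r(3)$. Hence $f_0(r)/f(r)\to\kappa$ as $r\to0$ from either side. For $i=0,1$, take a continuous function $a_i\ge0$ supported in $I_i$ with $\int_\T a_i\dd t=1$. Put
\[E(t,q)=q+(|q|-1)_+^2,\qquad F(t,r)=a_1(t)f(r)+a_0(t)f_0(r).\]
Then {\bf(L3$_f$)} holds with $a=\chi(a_1+\kappa a_0)$. Applying Lemma \ref{lem:osc}(4) to $q=\eta(a_1-1)$ with small $\eta>0$ gives $\int a_1\dd\mu\ge1$. So {\bf(L4)} will hold once we know that the data oscillate.

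Put $\theta=1/3$ and $\theta'=1/4$. Choose the sequences so that $\omega(\lambda_n/3)=1$ and $\omega(\lambda'_n/4)=3$. Then
\[\int_\T F(t,\lambda_n(w-\theta))\dd t=f(2\lambda_n/3)-f(\lambda_n/3)>0,\qquad\int_\T F(t,\lambda'_n(w-\theta'))\dd t=0.\]
Since $E(t,q)\ge q$, the first relation gives (O1). The second gives (O2), with $q_n=-F(t,\lambda'_n(w-\theta'))$ for large $n$.
\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Theorem \ref{thm:conv} gives the sufficiency in (1) and the implication from (a) to (b) in (2). Statement (c) is a special case of (b).

If {\bf(F2)} fails, Lemma \ref{lem:gauge} shows that Proposition \ref{prop:A} or Proposition \ref{prop:B} applies. Lemma \ref{lem:osc} then gives an equation \eqref{model} on $M$ whose solutions do not converge. This proves that (c) implies (a). It also proves the necessity in (1) when {\bf(F2)} fails, since \eqref{model} satisfies {\bf(L4)}. If {\bf(F2)} holds but {\bf(F3)} fails, we use Proposition \ref{prop:C} and Lemma \ref{lem:osc}.
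\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:asym}]
If {\bf(F1)} fails, take the example of Proposition \ref{prop:B}. For $y$ in the projected Mather set, we have $\hat w(x)-h(y,x)\le\hat w(y)=0$. Hence $U_\lambda\ge\hat w$ for every $\lambda$. By Lemma \ref{lem:osc}(3), the solution $u$ for $\lambda_n$ satisfies $\|u-U_{\lambda_n}\|_\infty>\theta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
Let $\psi$ be a $C^\infty$ increasing homeomorphism of $\R$ such that $\psi(0)=0$ and
\[\psi(r)=e^{-1/r},\qquad\psi(-r)=-e^{-(2+\sin\log r)/r}\qquad\text{for small }r>0.\]
The Hamiltonian $G=(p-w')+(p-w')^2$ of Proposition \ref{prop:A} is smooth and Tonelli.

For (1), take $f=\psi$. Then $\overline Q(1/2)=+\infty$ and $\underline Q(3/4)=0$, so Proposition \ref{prop:A} applies.

For (2), take $f(r)=-\psi^{-1}(-r)$. For small $\lambda$ we have $|f(-\lambda)|=1/\log(1/\lambda)$, and $r=f(\lambda s)$ satisfies $r\log(1/(\lambda s))=2+\sin\log r$. Hence $\underline Q\equiv1$ and $\overline Q\equiv3$, and Proposition \ref{prop:A} applies again. The equation $f(\lambda u)+G(t,u')=0$ has the same viscosity solutions as $\lambda u+\psi(G(t,u'))=0$. (This passage between nonlinear discounts and quasiconvex Hamiltonians is used in \cite{GMT} to prove positive results.) The Hamiltonian $\mathfrak H=\psi\circ G$ is smooth, coercive and quasiconvex, and its critical value is $0$.
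\end{proof}

\end{document}
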